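\documentclass{amsart}
\usepackage{amssymb}

\def\FF{\mathbb F}
\def\Kl{\mathop{\mathrm{Kl}}\nolimits}
\def\one{{\bf 1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\pt}[1]{\smallskip\noindent{\bf #1.}}

\begin{document}

\title{Adjacency preservers on pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adjacency preservers on many finite geometries are automatically bijective, that is, the corresponding graphs are cores. We give a criterion for this that needs neither geometry nor symmetry. A $k$-regular graph with bounded clique number and no two nearly equal neighborhoods is a core whenever its nontrivial eigenvalues are at most a small multiple of $k^{2/3}$ in absolute value. The exponent $2/3$ is best possible.

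We also extend the Cameron--Kazanidis dichotomy to arc-transitive expanders, and we prove the Beckman--Quarles theorem for finite quadratic spaces of odd order and dimension at least three. With exactly two exceptional spaces, every map that preserves unit distance is a semilinear isometry followed by a translation.
\end{abstract}

\maketitle

\section{Introduction}

A map on the vertex set of a finite graph \emph{preserves adjacency} if it sends edges to edges. Such a map is an \emph{endomorphism}, and the graph is a \emph{core} if all its endomorphisms are bijective. Hua's fundamental theorems~\cite{wan} describe the automorphisms of graphs formed by matrices. Over a finite field, bijectivity can be dropped from such a theorem precisely when the graph is a core.

Orel proved that this is the case for hermitian matrices~\cite{orelFFA} and, if the fixed field has at least four elements, for invertible hermitian matrices~\cite{orel}. General results are available for very regular graphs. Cameron and Kazanidis~\cite{CK} showed that a rank three graph is a core or has a complete core. Godsil and Royle~\cite{GR} proved the same for distance-transitive graphs, and Roberson~\cite{roberson} for strongly regular graphs. For recent work on distance-regular graphs see~\cite{GGG,GKK}. A sufficient condition that uses the uniqueness of a vector coloring is given in~\cite{GRRSV}. At the opposite extreme, dense random graphs are cores with high probability (see~\cite{BP}).

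A second source of such questions is metric geometry. Beckman and Quarles~\cite{BQ} proved that a map on $\mathbb R^n$, $n\geq2$, that preserves unit distance is an isometry. Analogs over finite fields were obtained under additional assumptions by Rad\'o~\cite{rado1,rado2}. Bijections that preserve distance zero were characterized by Lester~\cite{lester}, and the nonbijective version of that problem on finite Minkowski space is studied in~\cite{orelM}. Unit distance graphs over finite fields are in general not distance-regular, so the dichotomies above do not apply to them.

The aim of this paper is to show that bijectivity is forced by expansion. For a $k$-regular graph $\Gamma$ on $v\geq2$ vertices, with eigenvalues $k=\lambda_1\geq\lambda_2\geq\ldots\geq\lambda_v$, let $\omega$ be the clique number and put
$$\lambda:=\max\{|\lambda_2|,|\lambda_v|\},\qquad \sigma:=\min_{u\neq w}|N(u)\setminus N(w)|,$$
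where $N(u)$ is the set of neighbors of $u$. So $k-\sigma$ is the largest number of common neighbors of two distinct vertices. Our main theorem is the following.

\begin{thm}\label{main}
Let $\Gamma$ be a $k$-regular graph such that
\begin{equation}\label{hyp}
\sigma^2>320\,\omega\,\lambda_2\,\lambda^2.
\end{equation}
Then $\Gamma$ is a core. Moreover, every induced subgraph with minimum valency at least $k-\sigma/16$ is a core.
\end{thm}

If $\sigma\geq k/2$ and $\omega$ is bounded, then~(\ref{hyp}) holds once $\lambda$ is at most a small multiple of $k^{2/3}$. No relation between $k$ and $v$ is required. For example, every non-bipartite Ramanujan graph of girth at least five is a core if its valency exceeds an absolute constant. The exponent cannot be improved, even for Cayley graphs.

\begin{prop}\label{sharp}
There are triangle-free Cayley graphs of arbitrarily large valency $k$, with $\sigma=k-O(k^{2/3})$ and $\lambda\leq 9k^{2/3}$, that are not cores.
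\end{prop}

The condition is also sharp up to a constant when cliques are large. The Paley graph of order $q^2$ has core $K_q$, and for it $\sigma^2/(\omega\lambda_2\lambda^2)=(q-1)/(2q)$. Hence $320$ cannot be replaced by a number smaller than $1/2$. For $2\times2$ hermitian matrices the same quotient tends to $1$. That graph lies at the threshold, and Theorem~\ref{main} does not contain the results of~\cite{orelFFA,orel}.

For arc-transitive graphs we need no assumption on cliques, and we obtain the dichotomy of~\cite{CK,GR} with expansion in place of distance-transitivity.

\begin{thm}\label{arc}
Let $\Gamma$ be an arc-transitive graph with $\sigma>0$, $k\leq v/2$, and $\lambda\leq\frac12k^{4/7}$. Then $\Gamma$ is a core or its core is complete.
\end{thm}

Theorem~\ref{main} makes bijectivity redundant for a large class of algebraic distances.

\begin{cor}\label{poly}
Let $n\geq5$ and $d\geq2$, and let $q$ be a prime power that is coprime to $d$ and sufficiently large in terms of $n$ and $d$. Suppose that $H\in\FF_q[x_1,\ldots,x_n]$ has degree $d$, that $H(-x)=H(x)$ and $H(0)\neq0$, and that the leading form of $H$ defines a nonsingular projective hypersurface. Then every map $\Phi:\FF_q^n\to\FF_q^n$ for which $H(x-y)=0$ implies $H(\Phi(x)-\Phi(y))=0$ is bijective.
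\end{cor}

For quadratic forms we obtain a complete answer, small fields included.

\begin{thm}\label{bq}
Let $q$ be odd, $n\geq3$, and let $Q$ be a nondegenerate quadratic form on $\FF_q^n$ with determinant $\Delta$. Exclude the two cases where $n=3$, $q\in\{3,5\}$, and $-\Delta$ is a nonsquare. Then a map $\Phi:\FF_q^n\to\FF_q^n$ satisfies
\begin{equation}\label{unit}
Q(x-y)=1\quad\Longrightarrow\quad Q\big(\Phi(x)-\Phi(y)\big)=1
\end{equation}
if and only if $\Phi(x)=Px^\tau+c$, where $c\in\FF_q^n$, $\tau$ is a field automorphism applied entry-wise, and $P$ is an invertible matrix with $Q(Px^\tau)=Q(x)^\tau$ for all $x$. In both excluded cases there is a nonbijective map that satisfies~\eqref{unit}.
\end{thm}

Since $Q$ can be rescaled, the value $1$ can be replaced by any nonzero value. Thus Theorem~\ref{bq} covers the maps that preserve one nonzero interval on finite Minkowski space-time, and the maps on $2\times2$ hermitian matrices in odd characteristic that preserve the relation $\det(A-B)=1$.

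The proof of Theorem~\ref{main} counts pairs of vertices with adjacent images. Expansion of the fibres bounds this number from below, and the second eigenvalue bounds it from above. The comparison fails only for very large fibres, and many such fibres would produce a large clique. Theorems~\ref{arc} and~\ref{bq} use the fact that the core of an arc-transitive graph is both an induced subgraph and an equitable quotient. Section~2 collects the known tools, and Section~3 contains the proofs.

\section{Notation and auxiliary theorems}

The material is divided into three subsections.

\subsection*{Graph theory}

Graphs are finite and simple. Every graph $\Gamma$ has an induced subgraph $Y$, unique up to isomorphism, that is a core and admits a \emph{retraction} $\Gamma\to Y$, i.e., a homomorphism that fixes each vertex of $Y$~\cite[Section~6.2]{GRbook}. It is the \emph{core of} $\Gamma$. The \emph{fibres} of a retraction are the preimages of the vertices of $Y$. A complete multipartite graph is a core only if it is complete. A graph is \emph{arc-transitive} if its automorphism group is transitive on vertices and on ordered pairs of adjacent vertices.

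Let $\Gamma$ be $k$-regular with vertex set $V$, $|V|=v$, and adjacency matrix $A$. For $X,X'\subseteq V$ let $\one_X$ be the characteristic vector, $e(X,X'):=\one_X^\top A\one_{X'}$, and $N(X):=\bigcup_{u\in X}N(u)$. We call $\lambda_2,\ldots,\lambda_v$ the \emph{nontrivial} eigenvalues. They are the eigenvalues of $A$ on $\one_V^\perp$. The trace of $A^2$ gives
\begin{equation}\label{trace}
k(v-k)=\lambda_2^2+\ldots+\lambda_v^2\leq(v-1)\lambda^2.
\end{equation}
The next lemma contains the standard mixing estimates (cf.~\cite{AC,tanner}).

\begin{lemma}
Let $x\in\mathbb R^V$ have coordinate sum $s$, and let $\emptyset\neq F\subseteq V$. Then
\begin{align}
x^\top Ax&\leq ks^2/v+\lambda_2\big(\|x\|^2-s^2/v\big),\label{mix}\\
\|A\one_F\|^2&\leq k^2|F|^2/v+\lambda^2|F|,\label{norm}\\
|V\setminus N(F)|&\leq\lambda^2v^2/(k^2|F|).\label{miss}
\end{align}
\end{lemma}
\begin{proof}
Decompose $x$ and $\one_F$ along $\one_V$ and $\one_V^\perp$. This gives~(\ref{mix}), (\ref{norm}), and $\|A\one_F-(k|F|/v)\one_V\|^2\leq\lambda^2|F|$. Since $A\one_F$ vanishes outside $N(F)$, (\ref{miss}) follows.
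\end{proof}

\begin{lemma}\label{positive}
A regular graph that is not complete has $\lambda_2\geq0$. If it is not complete multipartite, then $\lambda_2>0$.
\end{lemma}
\begin{proof}
The least eigenvalue of the complement is $-1-\lambda_2$. In the first case the complement has an edge, and in the second it has an induced path on three vertices. By interlacing, its least eigenvalue is at most $-1$ and $-\sqrt2$ respectively.
\end{proof}

\subsection*{Finite fields}

Let $q$ be a power of a prime $p$, let $\zeta$ be a primitive complex $p$-th root of unity, and let $\psi$ be a nontrivial additive character of $\FF_q$. If $0\notin S=-S\subseteq\FF_q^n$, then the Cayley graph with connection set $S$ has eigenvalues $\sum_{s\in S}\psi(\xi^\top s)$, $\xi\in\FF_q^n$. The nontrivial ones correspond to $\xi\neq0$.

If a polynomial $H$ in $n$ variables has positive degree $d$ coprime to $p$ and a nonsingular leading form, then
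\begin{equation}\label{deligne}
\Big|\sum_{x\in\FF_q^n}\psi\big(H(x)\big)\Big|\leq(d-1)^nq^{n/2}
\end{equation}
by~\cite[Th\'eor\`eme~8.4]{deligne}. For $n=1$ this is Weil's bound.

Now let $q$ be odd and let $\chi$ be the quadratic character, with $\chi(0)=0$. The Gauss sum $g:=\sum_y\psi(y^2)$ satisfies $g^2=\chi(-1)q$. The Kloosterman sums $\Kl(b):=\sum_{t\neq0}\psi(t+b/t)\in\mathbb Z[\zeta]$ satisfy
\begin{equation}\label{kl}
|\Kl(b)|\leq2\sqrt q,\qquad \Kl(b)\equiv-1\pmod{1-\zeta}
\end{equation}
for all $b\in\FF_q$. For the bound see~\cite[Chapter~5]{LN}; the congruence holds because there are $q-1$ terms. We also need Sali\'e's identity
\begin{equation}\label{salie}
\sum_{t\neq0}\chi(t)\psi(t+b/t)=g\sum_{y^2=b}\psi(2y),
\end{equation}
which is verified by taking Fourier transforms in $b$. The sum over $y$ equals $0$, $1$, $2$, or $\zeta^j+\zeta^{-j}$ with $p\nmid j$. So it is $0$, $2$, or a unit of $\mathbb Z[\zeta]$.

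\subsection*{Quadratic spaces}

Let $q$ be odd and let $Q(x)=\langle x,x\rangle$ be a nondegenerate quadratic form on $\FF_q^n$ with determinant $\Delta$. Put
$$\varepsilon:=\chi\big((-1)^{\lfloor n/2\rfloor}\Delta\big),\qquad r:=q^{\lfloor(n-1)/2\rfloor}.$$
The form is determined up to equivalence by $n$ and $\varepsilon$. By~\cite[Theorems~6.26 and~6.27]{LN},
\begin{equation}\label{count}
|Q^{-1}(b)|=\begin{cases}
q^{n-1}+\varepsilon\chi(b)r& n\ \textrm{odd},\\
q^{n-1}-\varepsilon r& n\ \textrm{even},\ b\neq0,\\
q^{n-1}+\varepsilon(q-1)r& n\ \textrm{even},\ b=0.
\end{cases}
\end{equation}

For $n\geq3$ let $\Gamma_Q$ be the Cayley graph with connection set $Q^{-1}(1)$. Its endomorphisms are the maps~(\ref{unit}), and it is arc-transitive by Witt's theorem. If $0,x_1,\ldots,x_j$ form a clique, then the Gram matrix of $x_1,\ldots,x_j$ is $\frac12(I+J)$, where $J$ is the all-ones matrix. Its rank is at least $j-1$, so
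\begin{equation}\label{clique}
\omega(\Gamma_Q)\leq n+2.
\end{equation}

The spectrum is well known (cf.~\cite{MMST}). For $\xi\neq0$, completing the square gives
$$\sum_{Q(s)=1}\psi(2\langle\xi,s\rangle)=\frac{\chi(\Delta)g^n}{q}\sum_{t\neq0}\chi(t)^n\psi\big(-t-Q(\xi)/t\big).$$
By~(\ref{salie}), every nontrivial eigenvalue is therefore of the form
\begin{equation}\label{spec}
\varepsilon r\sum_{y^2=b}\psi(2y)\quad(n\ \textrm{odd}),\qquad\qquad\varepsilon r\Kl(b)\quad(n\ \textrm{even}).
\end{equation}

\begin{thm}[\cite{lester}]\label{lester}
Let $q$ be odd and $n\geq3$. Suppose that $\Phi$ is a bijection on $\FF_q^n$ such that $Q(x-y)=0$ if and only if $Q(\Phi(x)-\Phi(y))=0$. Then $\Phi(x)=Px^\tau+c$ for a vector $c$, a field automorphism $\tau$, and an invertible matrix $P$ such that $Q(Px^\tau)=\kappa Q(x)^\tau$ for some constant $\kappa\neq0$.
\end{thm}

\section{Proofs}

We begin with arbitrary regular graphs.

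\begin{proof}[Proof of Theorem~\ref{main}]
Complete graphs are cores, so assume that $\Gamma$ is not complete. Lemma~\ref{positive} and~(\ref{hyp}) imply that $\sigma>0$. Hence $\omega\geq2$, the graph is not complete multipartite, and $\lambda_2>0$. Put $\eta:=\sigma/k\in(0,1]$.

Every vertex lies outside the neighborhood of some vertex of a fixed maximal clique, so $v\leq\omega(v-k)$. By~(\ref{trace}), $\omega\lambda^2\geq k$. Thus~(\ref{hyp}) yields
\begin{equation}\label{small}
\lambda_2<\frac{\eta^2k}{320}\leq\frac{\sigma}{320},\qquad\qquad\frac{\lambda^2}{k^2}<\frac{\eta^2}{320\,\omega\lambda_2}.
\end{equation}

Let $\emptyset\neq D\subseteq V$ induce a subgraph with minimum valency at least $k-\sigma/16$, and put $R:=V\setminus D$. Each vertex of $D$ has at most $\sigma/16$ neighbors in $R$. Applying~(\ref{mix}) to $\one_D$, we obtain $k-\sigma/16\leq k-(k-\lambda_2)|R|/v$, so
\begin{equation}\label{R}
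|R|\leq\tfrac{20}{319}\eta v.
\end{equation}
Let $\Phi:D\to D$ be a retraction of this subgraph onto its core, and let $F_u$ denote the fibre that contains $u$. We show in five steps that $\Phi$ is the identity. All neighborhoods are taken in $\Gamma$. Call a fibre \emph{large} if it has more than
$$T:=\frac{\eta v}{6\lambda_2}$$
vertices, and let $B_0$ be the union of all large fibres.

\pt{Step 1} \emph{We have $|B_0|\leq\frac6{320}\eta v$.}

By~(\ref{miss}) and~(\ref{small}), a large fibre $F$ satisfies
$$|V\setminus N(F)|\leq\frac{\lambda^2v^2}{k^2T}<\frac{6\eta v}{320\,\omega}.$$
Choose a maximal family of large fibres with pairwise adjacent images. It has at most $\omega$ members. If $u\in B_0$ had a neighbor in each member, then $\Phi(u)$ would be adjacent to all their images, and $F_u$ could be added to the family. So $B_0$ is covered by at most $\omega$ of the sets $V\setminus N(F)$.

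\pt{Step 2} \emph{There is a union of fibres $B\supseteq B_0$ such that $|B|\leq\frac{12}{320}\eta v$ and $e(F,B)\leq\sigma|F|/16$ for every fibre $F$ outside $B$.}

We use a standard closure procedure (cf.~\cite{AK}). Start with $B:=B_0$. As long as some fibre $F$ outside $B$ has $e(F,B)>\sigma|F|/16$, add it to $B$. It suffices to show that $|B|$ never exceeds $2|B_0|$.

If $B_0$ is empty, nothing is added. Otherwise $|B_0|>T$, while each added fibre has at most $T$ vertices. So at the first moment when $|B|>2|B_0|$, we would have $|B|\leq3|B_0|$ and
$$e(B,B)\geq2\cdot\frac\sigma{16}\big(|B|-|B_0|\big)>\frac{\sigma}{16}|B|.$$
This is impossible, since~(\ref{mix}), (\ref{small}), and Step~1 give
$$\frac{e(B,B)}{|B|}\leq\frac{k|B|}v+\lambda_2<\frac{19}{320}\sigma<\frac\sigma{16}.$$

Put $U:=D\setminus B$ and $Z:=V\setminus U=B\cup R$. By~(\ref{R}), $|Z|\leq\eta v/8$. Every fibre $F\subseteq U$ satisfies
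\begin{equation}\label{good}
|F|\leq T\qquad\textrm{and}\qquad e(F,Z)\leq\sigma|F|/8.
\end{equation}

\pt{Step 3} \emph{If a fibre $F\subseteq U$ has $t\geq2$ vertices, then}
\begin{equation}\label{expand}
|N(F)\cap U|\geq k+\sigma/4+\lambda_2t.
\end{equation}

By~(\ref{good}), the two vertices of $F$ with the fewest neighbors in $Z$ have at most $\sigma/4$ such neighbors together. The union of their neighborhoods has at least $k+\sigma$ elements, so
\begin{equation}\label{first}
|N(F)\cap U|\geq k+3\sigma/4.
\end{equation}
Moreover, $e(F,U)\geq7kt/8$. The Cauchy--Schwarz inequality, (\ref{norm}), (\ref{small}), and $t\leq T$ imply that
$$\frac{49}{64}k^2t^2\leq|N(F)\cap U|\cdot\|A\one_F\|^2\leq|N(F)\cap U|\cdot k^2t\cdot\frac\eta{\lambda_2}\Big(\frac16+\frac1{640}\Big).$$
Hence
\begin{equation}\label{second}
|N(F)\cap U|\geq4\lambda_2t/\eta.
\end{equation}
Add~(\ref{first}) and~(\ref{second}) with weights $1-\eta/4$ and $\eta/4$. Since
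$$(1-\eta/4)(k+3\sigma/4)=k+\sigma/2-3\eta\sigma/16\geq k+\sigma/4,$$
we obtain~(\ref{expand}).

\pt{Step 4} \emph{The set $U':=\{u\in U:|F_u|\geq2\}$ has at most $\frac{24}{320}\eta v$ elements.}

Define $x\in\mathbb R^V$ by $x_y:=|\Phi^{-1}(y)\cap U|$. Its coordinate sum is $|U|$, and $\|x\|^2=\sum_{u\in U}|F_u|$. By~(\ref{mix}),
$$x^\top Ax\leq\frac{k|U|^2}v+\lambda_2v+\lambda_2\sum_{u\in U'}|F_u|.$$
On the other hand, $x^\top Ax$ is the number of pairs $(u,w)\in U\times U$ with adjacent images, and every pair with $w\in N(F_u)$ is of this kind. For $u\in U'$ we use~(\ref{expand}). For $u\in U\setminus U'$ we have $|N(F_u)\cap U|=k-|N(u)\cap Z|$. Since $e(U,Z)\leq k|Z|$, it follows that
$$x^\top Ax\geq k|U|-k|Z|+\frac\sigma4|U'|+\lambda_2\sum_{u\in U'}|F_u|.$$
When the two bounds are compared, the sums cancel. With $|U|=v-|Z|$ we deduce that
$$\frac\sigma4|U'|\leq\frac{k|Z|^2}v+\lambda_2v\leq\Big(\frac1{64}+\frac1{320}\Big)\eta^2kv,$$
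which is the claim.

\pt{Step 5} \emph{The set $W:=\{u\in D:\Phi(u)\neq u\}$ is empty.}

A vertex $u\in W$ shares its fibre with $\Phi(u)$. So $W\subseteq B\cup U'$ and $|W|\leq\frac{36}{320}\eta v$. Each neighbor of $u$ in $D\setminus W$ is fixed by $\Phi$, and is therefore adjacent to $\Phi(u)$. Thus $N(u)\setminus N(\Phi(u))\subseteq W\cup R$, and $u$ has at least $15\sigma/16$ neighbors in $W$. If $W\neq\emptyset$, then~(\ref{mix}) gives
$$\frac{15}{16}\sigma\leq\frac{e(W,W)}{|W|}\leq\frac{k|W|}v+\lambda_2<\frac{37}{320}\sigma,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $p\geq7$ be a prime and $t:=\lceil\sqrt p\,\rceil$. Consider the Cayley graph on $\FF_p^3$ with connection set
$$S:=\big\{(x,x^3,ax^5)\ :\ x\neq0,\ a\in\{0,1,\ldots,t-1\}\big\}.$$
Its valency is $k=t(p-1)$. The map $(b,c,d)\mapsto(b,c,0)$ is a nonbijective endomorphism. There are no triangles, since $x+y+z=0$ implies $x^3+y^3+z^3=3xyz$.

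A nontrivial eigenvalue equals $\sum_a\sum_{x\neq0}\psi(bx+cx^3+dax^5)$ for some $(b,c,d)\neq0$. The polynomial is zero for at most one $a$, so~(\ref{deligne}) gives
$$\lambda\leq p+t(4\sqrt p+1)\leq8p\leq9k^{2/3}.$$

Common neighbors of $0$ and $(b,c,d)\neq0$ correspond to solutions of
$$x+y=b,\qquad x^3+y^3=c,\qquad ax^5+a'y^5=d.$$
If $b\neq0$, there are at most two pairs $(x,y)$, and then $a$ determines $a'$. If $b=0$ and a solution exists, then $y=-x$, $c=0$, and $(a-a')x^5=d\neq0$. In both cases there are at most $5t^2$ solutions, so $\sigma=k-O(k^{2/3})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{poly}]
Consider the Cayley graph with connection set $H^{-1}(0)$. Implied constants depend only on $n$ and $d$. The eigenvalues are $q^{-1}\sum_t\sum_x\psi(tH(x)+\xi^\top x)$, so~(\ref{deligne}) gives $k=q^{n-1}+O(q^{n/2})$ and $\lambda=O(q^{n/2})$. The matrix $[H(x-y)]_{x,y}$ has rank at most $\binom{n+d}d$, and on a clique it is a nonzero scalar matrix. Hence $\omega=O(1)$.

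The leading form $H_d$ is absolutely irreducible, and so is $H$. Suppose that $H(x-a)$ is a scalar multiple of $H(x)$ for some $a\neq0$. Then the two polynomials are equal, so the derivative of $H_d$ in direction $a$ is zero. The derivatives in $n-1$ complementary directions have a common projective zero over the algebraic closure. By Euler's identity this is a singular point of $H_d=0$, a contradiction. So $H(x)$ and $H(x-a)$ are coprime, and they have $O(q^{n-2})$ common zeros by B\'ezout's theorem. Thus $\sigma=(1+o(1))q^{n-1}$. Since $2n-2>3n/2$, condition~(\ref{hyp}) holds for large $q$.
\end{proof}

We now turn to arc-transitive graphs. The symmetry of the core and the divisibility statements in the next lemma are known (see~\cite{HT} and~\cite[Section~6.13]{GRbook}). We give the averaging argument because we need its spectral consequences.

\begin{lemma}\label{quotient}
Let $\Gamma$ be arc-transitive with $k\geq1$, and let $\Phi$ be a retraction onto its core $Y$. Then $Y$ is arc-transitive. Let $v'$ and $k'$ be its order and valency, and put $f:=v/v'$ and $m:=k/k'$.
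\begin{enumerate}
\item[(i)] Every fibre has $f$ vertices. If $z\in V(Y)$ is adjacent to $\Phi(u)$, then $u$ has exactly $m$ neighbors in $\Phi^{-1}(z)$.
\item[(ii)] If $\mu$ is a nontrivial eigenvalue of $Y$, then $m\mu$ is a nontrivial eigenvalue of~$\Gamma$.
\item[(iii)] $k'(f-m)\leq\lambda_2(f-1)$.
\item[(iv)] $k(m-1)\leq(k-\sigma)(f-1)$. In particular, $m<f$ if $\sigma>0$ and $f>1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be the automorphism group of $\Gamma$. For each $\gamma\in G$, the restriction of $\Phi\circ\gamma$ to $Y$ is an automorphism of $Y$. Hence $Y$ is arc-transitive.

Given $y\in V(Y)$, the number of pairs $(\gamma,a)\in G\times V(Y)$ with $\Phi(\gamma a)=y$ is $|G|$. It also equals $v'|\Phi^{-1}(y)||G|/v$, so $|\Phi^{-1}(y)|=f$.

Let $u$ have $j$ neighbors in $\Phi^{-1}(z)$. Count the triples $(\gamma,a,b)$, where $a,b$ are adjacent in $Y$, $\gamma a=u$, and $\Phi(\gamma b)=z$. There are $v'|G|/v$ pairs $(\gamma,a)$ with $\gamma a=u$, and each of them determines exactly one $b$. By arc-transitivity, the number of triples also equals $v'k'j|G|/(vk)$. So $j=m$, which proves~(i).

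If $x\perp\one_{V(Y)}$ is an eigenvector of $Y$ for $\mu$, then~(i) shows that $x\circ\Phi$ is orthogonal to $\one_V$ and is an eigenvector of $\Gamma$ for $m\mu$. This is~(ii). Inequality~(\ref{mix}), applied to $\one_{V(Y)}$, reads
\begin{equation}\label{induced}
k'\leq k/f+\lambda_2(1-1/f),
\end{equation}
which is~(iii). Finally, by~(i) there are $k(m-1)$ paths of length two from a given vertex to the other $f-1$ vertices of its fibre. This gives~(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arc}]
Use the notation of Lemma~\ref{quotient}, and assume that $f>1$ and that $Y$ is not complete. Part~(ii) and~(\ref{trace}), applied to $Y$, give
\begin{equation}\label{traceY}
\lambda^2\geq m^2k'(v'-k')/v'.
\end{equation}
We separate two cases.

\pt{Case 1} Let $k'\leq3v'/4$. Then~(\ref{traceY}) gives $m\leq4\lambda^2/k$. Since $1\leq m\leq f-1$, we have $f-1\leq m(f-m)$, so $k'\leq m\lambda$ by Lemma~\ref{quotient}(iii). Consequently $k\leq m^2\lambda\leq16\lambda^5/k^2$. This is a contradiction, because $16\lambda^5\leq\frac12k^{20/7}<k^3$.

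\pt{Case 2} Let $k'>3v'/4$. By~(\ref{induced}) and $k\leq v/2$, we have $k'\leq v'/2+\lambda$, so $v'<4\lambda$. The core $Y$ is not complete multipartite, so the ends of some edge have a common neighbor in the complement of $Y$. By arc-transitivity this holds for every edge. The complement has valency $d:=v'-k'-1$, so $k'\leq d(d-1)$. Hence $v'\leq d^2+1$ and $v'-k'\geq\sqrt{v'}$. Since $m\geq k/v'$, (\ref{traceY}) yields
$$\lambda^2\geq\tfrac34k^2(v')^{-3/2}>\tfrac3{32}k^2\lambda^{-3/2}.$$
Thus $\lambda^7>\frac9{1024}k^4>\frac1{128}k^4$, a contradiction.
\end{proof}

The remaining results concern the graph $\Gamma_Q$, where $q$ is odd and $n\geq3$.

\begin{lemma}\label{common}
The graph $\Gamma_Q$ has $\sigma>0$, and $k-\sigma\leq r(r+1)$ if $n$ is even. Its automorphisms preserve the relation $Q(x-y)=0$.
\end{lemma}
\begin{proof}
For $x\neq0$ let $C(x)$ be the set of common neighbors of $0$ and $x$. Then
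$$C(x)=\begin{cases}
\{z\in x^\perp:Q(z)=1\}&\textrm{if}\ Q(x)=0,\\
x/2+\{z\in x^\perp:Q(z)=1-Q(x)/4\}&\textrm{if}\ Q(x)\neq0.
\end{cases}$$
In the first case $x^\perp/\FF_qx$ is nondegenerate of dimension $n-2$, with the same $\varepsilon$. In the second case $x^\perp$ is nondegenerate. So $|C(x)|$ can be read from~(\ref{count}).

Let $n$ be odd. If $Q(x)=0$, then $|C(x)|=q^{n-2}+\varepsilon r$. Otherwise $|C(x)|$ differs from $q^{n-2}$ by less than $r$. So $|C(x)|$ determines whether $Q(x)=0$. Since $q^{n-2}\geq r$, it is always smaller than $k=q^{n-1}+\varepsilon r$.

Let $n$ be even. Then $|C(x)|\in\{r^2-r,r^2,r^2+r\}$, and $r^2+r<k$. Let $C'(x)$ be the set of vertices adjacent to all of $C(x)$. If $Q(x)=0$, then $C'(x)$ contains $\FF_qx$, so $|C'(x)|\geq3$. It suffices to show that $C'(x)=\{0,x\}$ if $Q(x)\neq0$.

We first claim that $E:=C(x)-x/2$ spans $x^\perp$. Its span $M$ is nonzero and invariant under all reflections of $x^\perp$. So every nonisotropic vector of $x^\perp$ lies in $M$ or in $M^\perp\cap x^\perp$. There are $q^{n-1}-q^{n-2}>q^{n-2}+q$ such vectors, which forces $M=x^\perp$.

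Now let $\alpha x+y\in C'(x)$, where $y\in x^\perp$. Then
$$(\alpha^2-\alpha)Q(x)+Q(y)=2\langle y,z\rangle\qquad(z\in E).$$
Since $E=-E$ spans $x^\perp$, we deduce that $y=0$ and $\alpha\in\{0,1\}$.
\end{proof}

Theorem~\ref{main} already shows that all but finitely many of the graphs $\Gamma_Q$ are cores. To find the exceptions we use the fact that the eigenvalues of the core are algebraic integers.

\begin{prop}\label{cores}
If $n=3$, $q\in\{3,5\}$, and $\varepsilon=-1$, then the core of $\Gamma_Q$ is $K_q$. Otherwise $\Gamma_Q$ is a core.
\end{prop}
\begin{proof}
Let $n=3$ and $\varepsilon=-1$, and pick $\xi\neq0$ with $Q(\xi)=0$. By the previous proof, $\xi^\perp$ contains $q-r=0$ vectors with $Q=1$. So $x\mapsto\langle\xi,x\rangle$ is a proper $q$-coloring. If $q=3$ and $Q(s)=1$, then $\{0,s,-s\}$ is a clique. If $q=5$, then the $3\times3$ matrix $\frac12(I+J)$ has the nonsquare determinant $3$, so it is the Gram matrix of a basis $x_1,x_2,x_3$. Then $\{0,x_1,x_2,x_3,-x_1-x_2-x_3\}$ is a clique. This proves the first statement.

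Conversely, assume that $\Gamma_Q$ is not a core, and use the notation of Lemma~\ref{quotient}. Since $fv'=q^n$, both $f$ and $v'$ are powers of $p$ greater than $1$. By Lemma~\ref{common}, $m<f$. The graph $Y$ has a negative eigenvalue. If it is not complete, then it also has a positive nontrivial eigenvalue by Lemma~\ref{positive}. Note that $r\geq q$.

\pt{Case 1} Let $n$ be odd, so $k=r(r+\varepsilon)$. By~(\ref{spec}), each nontrivial eigenvalue of $Y$ equals $\varepsilon rc/m$, where $|c|\leq2$ and $c$ is $0$, $2$, or a unit. One of these algebraic integers is nonzero, so $m$ divides $2r$.

Suppose that $m$ is even. Then $c$ is never a unit, so all nonzero nontrivial eigenvalues of $Y$ equal $2\varepsilon r/m$. Hence $Y$ is complete, $\varepsilon=-1$, and $m=2r$. But then $v'=k'+1=(r+1)/2$ is coprime to $p$, a contradiction.

So $m=r/h$ and $k'=h(r+\varepsilon)$, where $h$ is a power of $p$. Since $f\geq pm$, Lemma~\ref{quotient}(iii) gives
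$$h(r+\varepsilon)<\tfrac32\lambda_2\leq3r.$$
If $h>1$, this forces $h=p=3$ and $\varepsilon=-1$. In that case the sums in~(\ref{spec}) lie in $\{-1,0,1,2\}$, so $\lambda_2\leq r$ and $3(r-1)<\frac32r$, which is false. Thus $h=1$, $m=r$, and $k'=r+\varepsilon$.

The nontrivial eigenvalues of $Y$ now lie in $[-2,2]$, so $k'(1-k'/v')<4$ by~(\ref{trace}). If $v'\geq pr$, then $qr^2=fv'\geq p^2r^2$, so $r\geq q\geq9$ and $k'(1-k'/v')\geq8\cdot\frac{17}{27}>4$. Hence $r+\varepsilon=k'<v'\leq r$. It follows that $\varepsilon=-1$ and $Y=K_r$. By~(\ref{clique}), $q^{(n-1)/2}\leq n+2$, so $n=3$ and $q\in\{3,5\}$.

\pt{Case 2} Let $n$ be even, so $k=rL$ with $L:=qr-\varepsilon$. Write $m=r\ell/h$, where $h$ divides $r$ and $\ell$ divides $L$. Then $k'=hL/\ell$. Each nontrivial eigenvalue $\mu$ of $Y$ satisfies
$$\mu/h=\varepsilon\Kl(b)/\ell$$
for some $b$. Since $h$ and $\ell$ are coprime, this is an algebraic integer. It is nonzero by~(\ref{kl}). The product of all the numbers $\mu/h$ is rational, so it is a nonzero integer, and one of them has absolute value at least $1$. Therefore
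\begin{equation}\label{ell}
\ell\leq2\sqrt q.
\end{equation}
If $p=3$, the numbers $\mu/h$ are integers that are congruent to each other modulo~$3$. If both signs occur, one of them has absolute value at least $2$. Thus
\begin{equation}\label{ell3}
\ell\leq\sqrt q\qquad\textrm{if $p=3$ and $Y$ is not complete.}
\end{equation}

Lemmas~\ref{quotient}(iv) and~\ref{common} give
\begin{equation}\label{fm}
\frac{m-1}{f-1}\leq\frac{r+1}L.
\end{equation}
So Lemma~\ref{quotient}(iii) implies that $k'(L-r-1)/L\leq2r\sqrt q$. Since $r\geq q$, we obtain
\begin{equation}\label{lower}
\ell\geq\frac{h(q-1-2/q)}{2\sqrt q}.
\end{equation}

Suppose that $h>1$. Then $-1$ is not an eigenvalue of $Y$, so $Y$ is not complete. If $p\geq5$, then $h\geq5$. Inequalities~(\ref{ell}) and~(\ref{lower}) are then incompatible for $q\geq7$, and they give $4<\ell<5$ for $q=5$. If $p=3$, then~(\ref{ell3}) and~(\ref{lower}) are incompatible for $q\geq9$, and they give $1<\ell<2$ for $q=3$. Hence $h=1$, $m=r\ell$, and $\ell k'=L$.

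By~(\ref{fm}), $f-1\geq L(r-1)/(r+1)\geq(qr-1)/2$. Since $f$ is a power of $p$, we have $f\geq qr$. So $v'=q^2r^2/f$ divides $qr$, and
$$\ell(v'-k')=\ell v'-L\equiv\varepsilon\pmod{v'}.$$
Moreover, (\ref{trace}) applied to $Y$ gives $k'(v'-k')\leq4q(v'-1)/\ell^2$, that is,
$$0<\ell(v'-k')\leq\frac{4q}L(v'-1).$$

If $r\geq5$, then $L>4q$, and the last two relations force $\ell(v'-k')=1$. If $r=3$, then $q=3$ and $n=4$. A complete $Y$ would then have $v'=3$ by~(\ref{clique}), so $\ell=L/2\geq4$, contrary to~(\ref{ell}). So $Y$ is not complete and~(\ref{ell3}) applies. In both cases $\ell=1$.

Consequently $qr-1\leq L=k'<v'\leq qr$. Thus $Y$ is a complete graph on $q^{n/2}>n+2$ vertices, which contradicts~(\ref{clique}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bq}]
Maps of the stated form clearly satisfy~(\ref{unit}). For $n=3$ we have $\varepsilon=\chi(-\Delta)$, so in the two excluded cases Proposition~\ref{cores} provides a nonbijective map that satisfies~(\ref{unit}). In all other cases it shows that any map $\Phi$ that satisfies~(\ref{unit}) is an automorphism of $\Gamma_Q$. By Lemma~\ref{common}, both $\Phi$ and $\Phi^{-1}$ preserve the relation $Q(x-y)=0$. Theorem~\ref{lester} gives $\Phi(x)=Px^\tau+c$ with $Q(Px^\tau)=\kappa Q(x)^\tau$. Choosing $x$ with $Q(x)=1$, we obtain $\kappa=1$.
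\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} N.~Alon, F.~R.~K.~Chung, Explicit construction of linear sized tolerant networks, Discrete Math. 72 (1988).

\bibitem{AK} N.~Alon, N.~Kahale, A spectral technique for coloring random 3-colorable graphs, SIAM J. Comput. 26 (1997).

\bibitem{BQ} F.~S.~Beckman, D.~A.~Quarles, On isometries of Euclidean spaces, Proc. Amer. Math. Soc. 4 (1953).

\bibitem{BP} A.~Bonato, P.~Pra{\l}at, The good, the bad, and the great: homomorphisms and cores of random graphs, Discrete Math. 309 (2009).

\bibitem{CK} P.~J.~Cameron, P.~A.~Kazanidis, Cores of symmetric graphs, J. Aust. Math. Soc. 85 (2008).

\bibitem{deligne} P.~Deligne, La conjecture de Weil I, Publ. Math. IH\'ES 43 (1974).

\bibitem{GKK} H.-J.~Ge, K.~Knauer, J.~H.~Koolen, Cores and endomorphisms of distance-regular graphs of small diameter, arXiv:2611.39247.

\bibitem{GGG} A.~Geertsema, C.~Godsil, K.~Guo, On cores of distance-regular graphs, arXiv:2504.00129.

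\bibitem{GRRSV} C.~Godsil, D.~E.~Roberson, B.~Rooney, R.~\v{S}\'amal, A.~Varvitsiotis, Graph homomorphisms via vector colorings, European J. Combin. 79 (2019).

\bibitem{GRbook} C.~Godsil, G.~Royle, Algebraic Graph Theory, Springer, 2001.

\bibitem{GR} C.~Godsil, G.~Royle, Cores of geometric graphs, Ann. Comb. 15 (2011).

\bibitem{HT} G.~Hahn, C.~Tardif, Graph homomorphisms: structure and symmetry, in: Graph Symmetry, Kluwer, 1997.

\bibitem{lester} J.~A.~Lester, Cone preserving mappings for quadratic cones over arbitrary fields, Canad. J. Math. 29 (1977).

\bibitem{LN} R.~Lidl, H.~Niederreiter, Finite Fields, 2nd ed., Cambridge University Press, 1997.

\bibitem{MMST} A.~Medrano, P.~Myers, H.~M.~Stark, A.~Terras, Finite analogues of Euclidean space, J. Comput. Appl. Math. 68 (1996).

\bibitem{orelFFA} M.~Orel, A note on adjacency preservers on hermitian matrices over finite fields, Finite Fields Appl. 15 (2009).

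\bibitem{orel} M.~Orel, Adjacency preservers on invertible hermitian matrices I, arXiv:1307.3482.

\bibitem{orelM} M.~Orel, On Minkowski space and finite geometry, arXiv:1410.1979.

\bibitem{rado1} F.~Rad\'o, Mappings of Galois planes preserving the unit Euclidean distance, Aequationes Math. 29 (1985).

\bibitem{rado2} F.~Rad\'o, On mappings of the Galois space, Israel J. Math. 53 (1986).

\bibitem{roberson} D.~E.~Roberson, Homomorphisms of strongly regular graphs, Algebr. Comb. 2 (2019).

\bibitem{tanner} R.~M.~Tanner, Explicit concentrators from generalized $N$-gons, SIAM J. Algebraic Discrete Methods 5 (1984).

\bibitem{wan} Z.-X.~Wan, Geometry of Matrices, World Scientific, 1996.

\end{thebibliography}

\end{document}
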